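\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CP{{\mathbb{CP}}}
\def\cO{{\mathcal O}}
\def\cM{{\mathcal M}}
\def\del{\partial}
\def\eps{\varepsilon}
\def\ol{\overline}
\def\red#1{\langle #1\rangle}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ham}{Ham}
\renewcommand{\thesubsection}{\Alph{subsection}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The geography of integral symplectic manifolds}
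\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A basic result of symplectic geography beyond dimension four is due to
M.~Halic \cite{Ha}:

\begin{theorem}[Halic]
Three integers are the Chern numbers $c_1^3$, $c_1c_2$, $c_3$ of a closed
connected symplectic $6$-manifold if and only if they are divisible by $2$,
$24$ and $2$, respectively.
\end{theorem}

These congruences hold on all almost complex $6$-manifolds (see \cite{Ge}),
and Pasquotto \cite{Pa} obtained the analogous statement in dimension $8$.
Such results leave aside the symplectic class, on which the comparison between
symplectic and projective geometry rests. If $(V,\omega)$ is a closed
symplectic $2n$-manifold and $a \in H^2(V;\Z)$ is a lift of $[\omega]$, the
relevant invariants are all the \emph{characteristic numbers}
$$ \int_V a^j c_{i_1} \cdots c_{i_r}, \qquad j + i_1 + \dots + i_r = n . $$
They determine the Chern numbers of Donaldson's symplectic hyperplane sections
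\cite{Do} and the Euler characteristics of their complements, which are
Weinstein manifolds by Giroux's theorem \cite{Gi}. They also determine the
\emph{Hilbert polynomial} $k \mapsto \int_V e^{ka}\,\mathrm{td}(V)$.

For a projective manifold with an ample class, these numbers are severely
constrained. For instance, $a^n$ and $c_1a^{n-1}$ leave only finitely many
possibilities for the Hilbert polynomial \cite{KMa}. They are also constrained
for symplectic $4$-manifolds, where $c_1a > 0$ forces $V$ to be rational or
ruled \cite{Li}, and where their geography is a well-known open problem
\cite{Au}. We will determine them completely in every dimension at least $10$.

Let $\Omega_n$ be the complex bordism group of $\CP^\infty$ in dimension $2n$.
Its elements are represented by closed stably complex $2n$-manifolds with an
integral class $a$ of degree $2$, and they are determined by their
characteristic numbers. We call $\int a^n$ the \emph{volume}.

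\begin{theorem}[Symplectic Representatives] \label{t:main}
Let $n \ge 5$. An element of $\Omega_n$ is represented by a closed connected
symplectic manifold $(V,\omega)$, with a compatible almost complex structure
and an integral lift of $[\omega]$, if and only if its volume is positive.
\end{theorem}

The central existence problem of the subject asks whether a closed almost
complex manifold of dimension at least $6$, with a class $a$ such that
$a^n > 0$, carries a corresponding symplectic form (see \cite{El}). In high
dimensions and for integral classes, Theorem \ref{t:main} solves this problem
up to cobordism:

\begin{corollary}[Existence up to Cobordism] \label{c:ex}
Let $(M,J)$ be a closed almost complex manifold of dimension $2n \ge 10$ and
$a \in H^2(M;\Z)$ a class with $\int_M a^n > 0$. Then there is a closed
connected integral symplectic manifold with exactly the same characteristic
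numbers as $(M,J,a)$.
\end{corollary}

Hence no inequality or congruence between these numbers, linear or not, can
obstruct the existence of a symplectic form. The contrast with projective
geometry is already visible on Hilbert polynomials:

\begin{corollary}[Hilbert Polynomials] \label{c:hp}
Every integer-valued polynomial of degree $n \ge 5$ with positive leading
coefficient is the Hilbert polynomial of a closed connected integral
symplectic $2n$-manifold.
\end{corollary}

Indeed, such a polynomial is $\sum_j m_j \binom{k+j}{j}$ with $m_j \in \Z$ and
$m_n > 0$. We apply the theorem to $\sum_j m_j [\CP^j \times (\CP^1)^{n-j}]$,
where $a$ is the hyperplane class of the first factor.

\begin{remark}[Hypersurfaces of Negative Degree]
For $d \ge 1$, take the zero set of a generic smooth section of $\cO(-d)$ over
$\CP^{n+1}$. The opposite of its bordism class has volume $d$, so it is
represented by a symplectic manifold when $n \ge 5$. This manifold satisfies
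$\int c_1^i a^{n-i} = (n+2+d)^i d$ for all $i$. These are the numbers of a Fano
manifold of index $n+2+d$, whereas the index of a Fano manifold never exceeds
$n+1$. We do not claim that $c_1$ is a multiple of $a$.
\end{remark}

All our manifolds fiber over surfaces, with one fixed fiber in each dimension.
We first realize every element of $\Omega_n$ by such a fibration, with a
closed $2$-form that is only required to be symplectic along the fibers. The
usual way of making this form symplectic \cite{Th,Go} is to add a large area
form from the base, but that changes the bordism class. We remove the added
area at the cost of adding handles to the base, and we then cancel the
contribution of these handles by fiber sums with a flat torus bundle.

The last two steps have close precedents. Kotschick and Morita \cite{KMo}
flatten surface bundles by adding handles to the base. Commutators in
Hamiltonian groups are related to fibrations over surfaces by Entov \cite{En},
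and a handle is used in \cite{OA} to turn a volume inequality into a
symplectic packing. Flat symplectic torus bundles with $c_1a^{n-1} > 0$ were
constructed by Wu \cite{Wu} for $n \ge 5$, and our Lemma \ref{l:flat} is a
variant of this construction with a smaller torus.

\begin{remark}[What Is Left Open]
The proof gives no control on the diffeomorphism type, and it produces large
fundamental groups. It therefore does not settle the existence problem itself.
Theorem \ref{t:main} is false for $n = 2$ by \cite{Li}, and we do not know
whether it holds for $n = 3$ and $n = 4$. The assumption $n \ge 5$ enters
only through Lemma \ref{l:flat}.
\end{remark}

\subsection{Symplectic fibrations and cobordism}

Let $U_n$ be the complex bordism group of a point in dimension $2n$. We use
the following classical facts \cite{St}. The groups $U_n$ and $\Omega_n$ are
free abelian of finite rank. The $U_*$-module $\Omega_*$ is free on the classes
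$[\CP^j,\cO(1)]$. The algebra $U_* \otimes \Q$ is polynomial, and any classes
of degrees $k = 1, 2, \dots$ with non-zero Milnor numbers $s_k$ can be taken as
generators.

Cartesian products make $\Omega_*$ a ring, and
$$ \Omega_* \otimes \Q = (U_* \otimes \Q)[b], $$
where $b$ is the class of an elliptic curve with a line bundle of degree $1$.
Any stably complex manifold with a rational class $a$ defines an element
$\sum_j b^j x_j$ of this ring. Its Hilbert polynomial is $\sum_j k^j \Td(x_j)$,
where $\Td$ is the Todd genus, and multiplying $a$ by $R$ amounts to replacing
$b$ by $Rb$. We put $p := [\CP^1] \in U_1$. Thus a surface of genus $g$ and
area $t$ has class $tb + (1-g)p$.

\begin{definition}[Fibrations]
Let $(N,\omega_N)$ be a closed connected symplectic manifold of dimension
$2n-2$. An \emph{$N$-fibration} is a closed almost complex $2n$-manifold
$(X,J)$, with a $J$-holomorphic map $f$ onto a closed connected Riemann surface
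$S$ and a closed $2$-form $\omega$, such that:
\begin{itemize}
\item
$f$ has finitely many singular fibers, and they have measure zero;
\item
$\omega(v,Jv) > 0$ for all non-zero vectors $v \in \ker df$;
\item
the regular fibers are symplectomorphic to $(N,\omega_N)$.
\end{itemize}
The fibration is \emph{rational} if $[\omega]$ is rational, and
\emph{integral} if an integral lift of $[\omega]$ is given. It then has a
bordism class $[X]$ and a \emph{reduced class} $\red X := [X] - p[N]$.
\end{definition}

The form $\omega$ may well be degenerate, and its volume may have any sign.
However, if $\eta$ is an area form on $S$, then $\omega + T f^*\eta$ tames $J$
for all large $T$. Indeed, $f^*\eta(v,Jv)$ is non-negative and vanishes only
on $\ker df$, so the claim follows by compactness.

Let $D \subset S$ be a disk of regular values, with polar coordinates
$(\rho,\theta)$. The $\omega$-orthogonal complements of the fibers form a
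connection. Parallel transport along the rays identifies $f^{-1}(D)$ with
$N \times D$ in such a way that
\begin{equation} \label{e:nf}
   \omega = \omega_N + d(H\,d\theta), \qquad
   \omega^n = n\,\del_\rho H\, d\rho \wedge d\theta \wedge \omega_N^{n-1},
\end{equation}
where the function $H$ vanishes on the central fiber. In the integral case,
$-2\pi i\omega$ is the curvature of a unitary connection on a line bundle.
The same transport identifies this connection with the pullback of its
restriction to the central fiber, plus the form $-2\pi i H\,d\theta$.

\begin{lemma}[Fiber Sums] \label{l:sum}
Assume that $H^2(N;\Z)$ has no torsion. Then two integral $N$-fibrations $X$
and $X'$ have a fiber sum which is an integral $N$-fibration of reduced class
$\red X + \red{X'}$.
\end{lemma}

\begin{proof}
Cut off the function $H$ of \eqref{e:nf} near the central fiber, and deform
$J$ accordingly. All the data, including the line bundle and its connection,
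then become products near one regular fiber of $X$. Do the same in $X'$.

The two line bundles induced on $N$ are isomorphic, and their connections
differ by a closed $1$-form. The flow of the symplectic vector field dual to
this form carries one connection to the other, up to isomorphism. With this
identification of the two fibers, all the data can be glued over the connected
sum of the bases.

To compute the characteristic numbers by Chern--Weil theory, use connections
which are products near the two fibers and give the removed disks the metric
of a hemisphere. The two removed pieces together contribute the numbers of
$N \times \CP^1$. So the sum has class $[X] + [X'] - p[N]$.
\end{proof}

We now choose the fiber. Let $E$ be the elliptic curve $\C/\Z[e^{2\pi i/3}]$
with area $1$, and $\Sigma$ a hyperelliptic curve of genus $4$ with area $6$.
From now on,
$$ N := E^{n-2} \times \Sigma, \qquad \text{so that} \qquad
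   [N] = b^{n-2}(6b - 3p). $$
For a positive integer $R$, we write $N_R$ for $N$ with its symplectic form
multiplied by $R$. The first half of Theorem \ref{t:main} is the following
statement, which we prove in Section \ref{s:blow}:

\begin{proposition}[Realization by Fibrations] \label{p:fib}
Let $n \ge 5$. For every sufficiently divisible integer $R$, each element of
$\Omega_n$ is the class of an integral $N_R$-fibration.
\end{proposition}

\subsection{Symplectic fibrations and flat connections}

We say that an $N$-fibration is \emph{flat} if it has no singular fiber and if
$\omega^n$ vanishes identically. The trivial bundle over a surface of genus
$g$, with the form $\omega_N$, is flat and has reduced class $-g\,p[N]$. We
need a flat fibration with the opposite sign.

\begin{lemma}[A Flat Bundle of Negative Genus] \label{l:flat}
For $n \ge 5$, there exists a flat rational $N$-fibration $B$ such that
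$\red B = e\,p[N]$ for some integer $e \ge 1$.
\end{lemma}

\begin{proof}
Let $\Gamma \subset \SL_2(\Z)$ be the principal congruence subgroup of level
$72$. Its image in $\mathrm{PSL}_2(\Z)$ has index $\mu = 72 \cdot 1728$. Let
$S_0$ be the corresponding modular curve with its cusps truncated. It has
$\mu/72$ boundary circles, and $\chi(S_0) = -\mu/6$.

Consider the flat plane bundle over $S_0$ with holonomy $\Gamma$. Along each
boundary circle, the holonomy is conjugate in $\SL_2(\Z)$ to
$\left(\begin{smallmatrix} 1 & \pm72 \\ 0 & 1 \end{smallmatrix}\right)$,
and its fixed vector trivializes the bundle. The projectivized bundle is the
bundle of circles at infinity, that is, the unit tangent bundle of $S_0$.
Under this identification, the fixed line is the direction pointing to the
cusp. So the relative Euler number is $\pm\chi(S_0)/2 = \mp\mu/12$.

Take the sum of three copies of this bundle, with holonomy in $\Sp_6(\Z)$.
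For $G \in \SL_3(\Z)$ and a symmetric integral matrix $A$, put
$$ m(G) := \begin{pmatrix} G & 0 \\ 0 & {}^tG^{-1} \end{pmatrix}, \qquad
   u(A) := \begin{pmatrix} 1 & A \\ 0 & 1 \end{pmatrix}. $$
The boundary holonomies are conjugate to $u(\pm72 \cdot 1)$. If $e_{ij}$ are
the elementary matrices and $i \ne j$, then
$$ \bigl[\, m(1 + e_{ij}),\ u(t e_{ij} + t e_{ji}) \,\bigr] = u(2t\,e_{ii}). $$
So $u(\pm72 \cdot 1)$ is a product of three commutators of matrices which
preserve the oriented Lagrangian space $\R^3 \oplus 0$. We can therefore cap
each boundary circle with a surface of genus $3$ and extend the flat bundle to
the resulting closed surface $S$.

Over the caps, the oriented Lagrangian subbundle trivializes the complex
determinant, and this agrees with the trivializations chosen along $\del S_0$.
Hence, for a suitable orientation of $S$, our symplectic vector bundle has
degree $3\mu/12 = 18\mu/72$. On the other hand,
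$\chi(S) = -\mu/6 - 5\mu/72 = -17\mu/72$.

Let $B_0 \to S$ be the associated bundle with fiber $\R^6/\Z^6 \simeq E^3$.
The standard form of $\R^6$ induces a closed $2$-form $\psi$ of rank $6$ on
$B_0$. Its class is rational. Indeed, fiberwise multiplication by $2$ acts with
eigenvalues $1$, $2$, $4$ on the graded pieces of the Leray filtration of
$H^2(B_0)$. The class $[\psi]$ lies in the last eigenspace, which is defined
over $\Q$ and restricts injectively to the fiber.

The tangent bundle of $B_0$ is pulled back from a bundle of degree
$\mu/72 = 1728$ over $S$, and $\psi^4 = 0$. Thus $[B_0] = 864\,p\,b^3$, and
$B := B_0 \times E^{n-5} \times \Sigma$ has reduced class $863\,p[N]$.
\end{proof}

We fix an integer $R$ for which $B$, with its form multiplied by $R$, is an
integral $N_R$-fibration. The second half of Theorem \ref{t:main} is:

\begin{proposition}[Trading Area for Genus] \label{p:area}
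Let $X$ be an integral $N_R$-fibration of positive volume. Then $[X]$ is
represented by a closed connected integral symplectic manifold.
\end{proposition}

\begin{proof}
In this proof we write $N$ for $N_R$. Put $v := \int_X \omega^n > 0$ and
$v_N := \int_N \omega_N^{n-1}$. Choose an area form $\eta$ of total area $1$ on
$S$ and an integer $T$ such that $\omega_1 := \omega + Tf^*\eta$ tames $J$. The
volume of $\omega_1$ is $v + nTv_N$.

Take a graph in $S$ which contains the critical values and whose complement is
an open disk. Its preimage has measure zero. So there is a closed disk $D$ of
regular values such that the complement of $f^{-1}(D)$ has $\omega_1$-volume
less than $v$. Apply \eqref{e:nf} to $\omega_1$ over a slightly larger disk, in
which $D = \{\rho \le 1\}$. Then $\del_\rho H > 0$ for $\rho > 0$. Write
$$ H(x,1,\theta) = K(x,\theta) + c(\theta), \qquad
   A := \int_0^{2\pi} c(\theta)\, d\theta, $$
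where each function $K(\cdot,\theta)$ has mean zero on $N$. The
$\omega_1$-volume of $f^{-1}(D)$ equals $nAv_N$ and exceeds $nTv_N$. Hence
\begin{equation} \label{e:AT}
   A > T .
\end{equation}

Remove the interior of $f^{-1}(D)$. In a collar of the new boundary, replace
$H(x,\rho,\theta)$ by $H(x,\chi(\rho),\theta)$, where $\chi$ is non-decreasing,
equal to $1$ near $\rho = 1$, and equal to $\rho$ near the other end of the
collar. We get a closed form $\omega_2$ with $\omega_2^n \ge 0$ which equals
$\omega_N + d(K\,d\theta)$ near the boundary.

The Hamiltonian $K$ defines an element of the universal cover of $\Ham(N)$.
This group is perfect by Banyaga's theorem \cite{Ba}, so our element is a
product of $g$ commutators. Adding trivial commutators, we may assume that
$g = me$, where $e$ is given by Lemma \ref{l:flat} and $m \ge 1$.

Let $S_g^\circ$ be a surface of genus $g$ with one boundary circle, which we
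identify with $\del D$. The commutator relation gives a flat Hamiltonian bundle
over $S_g^\circ$. Since the relation holds in the universal cover, this bundle
has a trivialization in which the connection near the boundary is the one
defined by $K$. So we obtain a $1$-form $\alpha$ on $S_g^\circ$, with values in
the functions of mean zero on $N$, which equals $K\,d\theta$ near the boundary
and defines a flat connection. Its curvature Hamiltonian is constant on each
fiber and has mean zero, so it vanishes. This means that
$(\omega_N + d\alpha)^n = 0$.

Glue in $N \times S_g^\circ$ in place of $f^{-1}(D)$, and extend $\omega_2$ by
$\omega_N + d\alpha$. The result is a fiber sum $X'$ of $X$ with the trivial
bundle over a closed surface of genus $g$. Let $\beta$ be a $1$-form on
$S_g^\circ$ which is supported in a collar and equals $c\,d\theta$ near the
boundary, so that $\int d\beta = A$. The line bundle with curvature
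$-2\pi i\omega_1$ extends to $X'$ as a pullback from $N$, and its connection
extends by means of $\alpha + \beta$. The new curvature is
$-2\pi i(\omega_2 + d\beta)$. Consequently, if $\varphi$ is the class dual to a
fiber, the class
$$ [\omega_2 + d\beta] - T\varphi = [\omega_2] + (A - T)\,\varphi $$
has an integral lift for which $\red{X'} = \red X - g\,p[N]$.

Now form the fiber sum of $X'$ with $m$ copies of $B$, over points of
$S_g^\circ$ outside the support of $\beta$. At these places both sides are
flat, so the functions $H$ in the proof of Lemma \ref{l:sum} vanish and no
cutoff is needed. We get a fibration $f \colon V \to S'$ with a closed form
$\omega_3$ such that:
\begin{itemize}
\item
$\omega_3^n \ge 0$, and $\omega_3$ tames $J$ near the singular fibers;
\item
$[\omega_3] + (A-T)\,\varphi$ has an integral lift $a$, and the class of
$(V,J,a)$ is $[X] - g\,p[N] + me\,p[N] = [X]$.
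\end{itemize}
By \eqref{e:AT}, there is a positive area form $\eta'$ of total area $A-T$ on
$S'$. For every $t \ge 1$, the form $\omega_3 + t f^*\eta'$ is symplectic.
Indeed, it tames $J$ near the singular fibers, and elsewhere its top power is
$$ \omega_3^n + nt\, f^*\eta' \wedge \omega_3^{n-1} > 0 . $$
For large $t$ it tames $J$ everywhere, so $J$ is homotopic to the almost
complex structures compatible with $\omega_3 + f^*\eta'$. This last form
represents $a$.
\end{proof}

Theorem \ref{t:main} follows from Propositions \ref{p:fib} and \ref{p:area}.

\subsection{Symplectic fibrations and blowups} \label{s:blow}

It remains to prove Proposition \ref{p:fib}. By Lemma \ref{l:sum}, the reduced
classes of integral $N_R$-fibrations form a submonoid of $\Omega_n$. We will
show that this monoid is a group, and that it generates $\Omega_n$.

Most of our fibrations are algebraic. Consider a projective manifold mapping
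onto $\CP^1$ with general fiber $N$, and a rational class which is relatively
ample and restricts to $[\omega_N]$ on that fiber. This class is a Kähler class
minus a multiple of the class of a fiber. By Moser's theorem, we obtain a
rational $N$-fibration.

Blowing up a submanifold $Z$ with normal bundle $\nu$ changes the class of a
complex manifold in $U_*$ by an element $\kappa(Z,\nu)$ of Todd genus zero.
This element depends only on the bordism class of $(Z,\nu)$, and it does so
$U_*$-linearly. We will use repeatedly the following \emph{twisting argument}.
If $L$ is an ample line bundle on $Z$, then $\kappa(Z,\nu \otimes L^{-k})$ is a
polynomial function of $k$. Taking finite differences, we see that its value
at $k = 0$ is an integral combination of its values at large integers $k$.

By a \emph{toric modification} of $\C^d$, we mean a smooth toric variety $Y$
with a projective toric morphism $Y \to \C^d$ which is an isomorphism over
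$\C^d - \{0\}$. It is the blowup of a monomial ideal supported at the origin.
We write $\ol Y$ for the corresponding modification of $\CP^d$.

\begin{lemma}[Local Models] \label{l:loc}
Let $Z$ be a smooth projective toric variety and $\nu$ a non-empty sum of line
bundles on $Z$ whose duals are ample. Then the total space of $\nu$ is an
invariant open subset of a toric modification $Y$ of some $\C^d$. Moreover,
every line bundle on $Z$ is the restriction of a divisor of $Y$ supported over
the origin.
\end{lemma}

\begin{proof}
If $Z$ is a point, take $Y = \C^d$. Otherwise, the total space of $\nu$ is
projective over the affine toric variety obtained by contracting $Z$. Its fan
$\Delta$ thus subdivides a strictly convex cone of full dimension and carries a
strictly convex support function. Choose a lattice basis in the interior of the
dual cone. In these coordinates, all the rays of $\Delta$ lie in the open
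positive orthant.

Give very large values to the support function at the $d$ standard basis
vectors, and take the convex envelope. We get a projective subdivision of the
orthant which contains $\Delta$ and leaves the proper faces of the orthant
unchanged. It can be refined to a smooth projective fan without changing any
smooth cone \cite[Theorem 11.1.9]{CLS}, and this defines $Y$. Finally, line
bundles on the total space of $\nu$ are combinations of the divisors attached
to the rays of $\Delta$, and in $Y$ these divisors lie over the origin.
\end{proof}

For a toric modification $Y$ of $\C^n$ and a divisor $F$ supported over the
origin, put
$$ \red{Y,F} := [\ol Y, -F] - [\CP^n, 0] \in \Omega_n . $$
Assume that $-F$ is relatively ample, and perform the modification $Y$ at a
point of $N_R \times \CP^1$. If $R$ is large enough, the class
$R[\omega_N] - F$ is relatively ample over $\CP^1$. We thus obtain an integral
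$N_R$-fibration, and its reduced class is $\red{Y,F}$ because the change in the
characteristic numbers is local.

\begin{lemma}[Integral Generation] \label{l:int}
The classes $\red{Y,F}$ with $-F$ relatively ample generate a subgroup which
contains the kernel of $\Td \colon \Omega_n \to \Z$.
\end{lemma}

\begin{proof}
Call this subgroup $\mathcal K$. If $-F_0$ is relatively ample, then
$\red{Y, F + kF_0}$ is polynomial in $k$ and lies in $\mathcal K$ for large
$k$. So $\mathcal K$ contains $\red{Y,F}$ for every $F$.

The ring $U_*$ is generated by smooth projective toric varieties \cite{SU}.
Hence $\Omega_n$ is generated by classes $[M,a]$ where $M$ is such a variety.
Since $\Td(M) = 1$, it suffices to prove that
$[M,a] \equiv [M,0] \equiv [\CP^n,0]$ modulo $\mathcal K$.

The class $a$ is a combination of invariant prime divisors $D$. The difference
$[M,a-D] - [M,a]$ depends only on $D$, its normal bundle $\nu$ and the
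restriction $a|_D$. By the twisting argument, which applies here as well, it is
an integral combination of similar differences for which $\nu^{-1}$ is ample.
By Lemma \ref{l:loc}, each of these has the form $\red{Y,F+D} - \red{Y,F}$.
This proves the first congruence.

By the weak factorization theorem \cite{AKMW}, $M$ and $\CP^n$ are related by
blowups and blowdowns along smooth centers. So $[M] - [\CP^n]$ is an integral
combination of classes $\kappa(Z,\nu)$. The complex bordism of $BU(c)$ is
generated, over $U_*$, by products of projective spaces with sums of line
bundles. We may therefore assume that $Z$ is toric and $\nu$ is split, and then,
by the twisting argument, that Lemma \ref{l:loc} applies. If $Y'$ is the blowup
of $Y$ along $Z$, we have $\kappa(Z,\nu) = \red{Y',0} - \red{Y,0}$.
\end{proof}

Blowups do not change the Todd genus, so we need two more fibrations.

\begin{lemma}[Todd Genera] \label{l:todd}
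There are two rational $N$-fibrations whose reduced classes have coprime Todd
genera of opposite signs.
\end{lemma}

\begin{proof}
Let a finite cyclic group $G$ act on $N$, preserving $[\omega_N]$, and
faithfully on $\CP^1$ by rotations. Let $X$ be a projective resolution of
$(N \times \CP^1)/G$ which is an isomorphism over the smooth locus. It fibers
over $\CP^1/G$ with general fiber $N$. The class induced by $[\omega_N]$, minus
a small exceptional divisor, is relatively ample. Quotient singularities are
rational and $\Td(N) = 0$, so
$$ \Td \red X = \chi(X,\cO) = \frac1{|G|} \sum_{\gamma \in G} \sum_i (-1)^i
   \operatorname{tr} \bigl(\gamma \mid H^i(N,\cO)\bigr). $$
The term of the identity is $\Td(N) = 0$.

First let $G = \Z/2$ act by $-1$ on each factor $E$ and by the hyperelliptic
involution on $\Sigma$. We get $\frac12 \cdot 2^{n-2} (1+4) = 5 \cdot 2^{n-3}$.

Next let $G = \Z/3$ act trivially on $\Sigma$, and by a primitive cube root of
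unity $\zeta$ or $\ol\zeta$ on each factor $E$. Put
$q := \lfloor (n-3)/2 \rfloor$ and use $\ol\zeta$ on exactly $q$ factors. The
alternating trace of a generator on $E^{n-2}$ is $3^q(1-\zeta)$ or
$3^q(1-\zeta)^2$, up to conjugation. In both cases, twice its real part is
$3^{q+1}$. Since $\chi(\Sigma,\cO) = -3$, we get $-3^{q+1}$.
\end{proof}

The following lemma is the main step. It says that fibrations obey no linear
inequality.

\begin{lemma}[Absence of Inequalities] \label{l:cone}
Let $n \ge 5$, and let $\ell$ be a linear form on $\Omega_n \otimes \R$ such
that $\ell\red X \ge 0$ for every rational $N$-fibration $X$. Then $\ell = 0$.
\end{lemma}

\begin{proof}
Let $I_r \subset U_r \otimes \Q$ be the kernel of the Todd genus. Note that
$I_0 = I_1 = 0$, and that the sum of the spaces $b^{n-r} I_r$ is the space of
classes whose Hilbert polynomial is zero.

\medskip\noindent
1) \emph{The form $\ell$ vanishes on $b^{n-r}U_r$ for $r \le 2$.}

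The trivial bundle over a surface of genus $g$ and area $t \in \Q$ has reduced
class $(tb - gp)[N]$. Together with Lemma \ref{l:flat}, this gives
$\ell(b[N]) = \ell(p[N]) = 0$.

Take closed integral $1$-forms $\alpha, \beta$ on $\Sigma$ with
$\int \alpha \wedge \beta = 1$, and equip $\Sigma \times \R^2/\Z^2$ with the
form $\omega_\Sigma + \alpha \wedge dx \pm \beta \wedge dy$. Its class is
$\mp b^2$. Multiplying by $E^{n-2}$, we find that $\ell(b^n) = 0$. Since
$[N] = b^{n-2}(6b-3p)$, it follows that $\ell$ also vanishes on $b^{n-1}p$ and
$b^{n-2}p^2$.

By Meyer's theorem \cite{Me}, there is a surface bundle over a surface with
fiber of genus $4$ and non-zero signature. Both signs occur, since we can
reverse the orientation of the base. The opposite of the vertical Euler class
has degree $6$ on the fibers, and it contains a closed form which is positive
on them \cite{Th}. Multiply again by $E^{n-2}$. As $p^2$ spans the kernel of
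the signature on $U_2 \otimes \Q$, the claim follows.

\medskip\noindent
2) \emph{The form $\ell$ vanishes on $b^{n-r}I_r$ for all $r$.}

We argue by induction on $r \ge 3$. Put $\ell_r(x) := \ell(b^{n-r}x)$ for
$x \in I_r$, and
$$ M := E^{r-2} \times \Sigma \times \CP^1, \qquad
   M_0 := E^{r-2} \times \Sigma \times \{0\}. $$
A \emph{vertical modification} is a projective manifold $M'$ with a birational
morphism to $M$ which is an isomorphism outside $M_0$. We claim that
\begin{equation} \label{e:pos}
   \ell_r \bigl([M'] - [M]\bigr) \ge 0 .
\end{equation}
Let $a$ be the symplectic class of $E^{r-2} \times \Sigma$, and $F$ an
exceptional divisor such that $-F$ is ample over $M$. For small rational
$\eps > 0$, the product of $E^{n-r}$ with $(M', a - \eps F)$ is an
$N$-fibration. As $\eps \to 0$, its reduced class tends to
$b^{n-r}([M',a] - [M,a])$. This limit has zero Hilbert polynomial, so it
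differs from $b^{n-r}([M'] - [M])$ by terms in the spaces $b^{n-i}I_i$ with
$i < r$. By induction, $\ell$ vanishes on these terms, which proves
\eqref{e:pos}.

Now let $Y$ be a toric modification of $\C^{r-1}$. Given a closed curve $C$
with line bundles $\nu_1, \dots, \nu_{r-1}$, form the associated bundles over
$C$ with fibers $\ol Y$ and $\CP^{r-1}$. The difference of their classes is an
element $Y(C,\nu) \in I_r$. It is additive in the bordism class of $(C,\nu)$,
so
$$ Y(C,\nu) = \tfrac12 \chi(C)\, p\,\red Y + \sum_i \deg(\nu_i)\, Y_i , $$
where $\red Y := [\ol Y] - [\CP^{r-1}]$ and the classes $Y_i \in I_r$ do not
depend on $(C,\nu)$.

Suppose that $C$ lies over $M_0$ in a vertical modification $M'$, and that it
is cut out transversely by $r-1$ smooth divisors with normal bundles $\nu_i$
along $C$. Substitute their equations in the monomial ideal which defines $Y$,
and blow up. We get a new vertical modification. By deformation to the normal
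cone, its class is $[M'] + Y(C,\nu)$.

Fix an index $i$, and put $u := \ell_r(p\red Y)$ and $w := \ell_r(Y_i)$. We
apply \eqref{e:pos} to three kinds of curves.
\begin{itemize}
\item
A copy of $\Sigma$ in $M_0$ has trivial bundles $\nu_j$. Hence $u \le 0$.
\item
Blow up $M$ along $E^{r-2} \times \{\mathrm{pt}\} \times \{0\}$. The fibers of
the exceptional divisor are disjoint rational curves. For each of them, one
bundle has degree $-1$ and the others are trivial, and we number that bundle
$\nu_i$. Since we can use arbitrarily many fibers at once, $u - w \ge 0$.
\item
Let $C$ be a smooth curve in a copy of $E \times \Sigma$ inside $M_0$, of such
high degree that its self-intersection $d$ exceeds its canonical degree $d'$.
We can take $\deg \nu_i = d$ and the other bundles trivial. Hence
$dw - \frac12 (d+d')\,u \ge 0$.
\end{itemize}
The last two inequalities give $(d-d')\,u \ge 0$. So $u = 0$, and then $w = 0$.
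Thus $\ell_r$ vanishes on all the classes $Y(C,\nu)$.

Let $Z$ be a smooth projective toric variety of dimension $r-3$, and
$\nu = \nu' \oplus \nu''$ a sum of two line bundles with ample duals. We apply
the preceding result to the modification $Y$ of Lemma \ref{l:loc} and to its
blowup along $Z$, and we take the difference. We use two choices of torus
bundle. The first is the trivial bundle over $\CP^1$. The second is the bundle
over $E$ induced from a circle bundle of degree $1$ by the circle subgroup which
rotates the fibers of $\nu''$. We find that $\ell_r$ vanishes on
\begin{equation} \label{e:two}
   p\, \kappa(Z, \nu' \oplus \nu'') \quad \text{and} \quad
   \kappa\bigl(Z \times E,\ \nu' \oplus (\nu'' \boxtimes \cO(\mathrm{pt}))\bigr).
\end{equation}
By the twisting argument, this remains true for arbitrary $\nu'$ and $\nu''$.

Define
$$ y_2 := \kappa(\mathrm{pt}, \C^2), \qquad
   y_k := \kappa\bigl(\CP^{k-3} \times E,\ \cO(1) \oplus \cO(\mathrm{pt})\bigr)
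   \quad \text{for } k \ge 3 . $$
By the localization formula, the Milnor number $s_k$ of
$\kappa(Z,\nu' \oplus \nu'')$ is the integral over $Z$ of the polynomial
$$ \frac{x^k + (z-x)^k}{x(z-x)} + \frac{z^k + (x-z)^k}{z(x-z)}
   - \frac{x^k + z^k}{xz} $$
evaluated at $x = c_1(\nu')$ and $z = c_1(\nu'')$. So $s_2(y_2) = -3$. For
$k \ge 3$, the number $s_k(y_k)$ is the coefficient of $x^{k-3}z$, namely
$$ \binom{k-1}{2} - 1 + (-1)^k (k-1) . $$
It is positive for even $k$, and it equals $\frac12(k^2 - 5k + 2) \ne 0$ for
odd $k$. Therefore $U_* \otimes \Q = \Q[p, y_2, y_3, \dots]$, and $I_r$ is
spanned by the monomials of degree $r$ other than $p^r$.

Products of projective spaces span $U_* \otimes \Q$. So \eqref{e:two} shows that
$\ell_r$ vanishes on all multiples of $py_2$ and of the classes $y_k$ with
$k \ge 3$. The only monomial left is $y_2^{r/2}$, when $r$ is even.

In that case, recall that blowing up a center $Z$ of even complex codimension
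changes the signature $\sigma$ by $-\sigma(Z)$. In particular,
$\sigma(y_2) = -1$ and $\sigma(y_k) = 0$ for $k \ge 3$, so $\ell_r$ is a
multiple of $\sigma$. We can blow up a point of $M_0$, which has signature $1$.
We can also blow up a surface in $M_0$ which is a complete intersection of
ample divisors, and it has negative signature because $p_1(M_0) = 0$. Both
signs thus occur in \eqref{e:pos}, and $\ell_r = 0$.

\medskip\noindent
3) \emph{The form $\ell$ is zero.}

By Step 2, $\ell$ depends only on the Hilbert polynomial. Let $\lambda_j$ be
its value on $k^j$. By Step 1, $\lambda_j = 0$ for $j \ge n-2$.

Blow up $N \times \CP^1$ along a submanifold $Z \subset N \times \{0\}$ with
trivial normal bundle of rank $c$, and subtract $\eps$ times the exceptional
divisor from $[\omega_N]$. If $P_Z$ is the Hilbert polynomial of $Z$, that of
the reduced class is
$$ -P_Z(k) \binom{\eps k + c - 1}{c} = -\frac{\eps}{c}\, k P_Z(k) + O(\eps^2). $$
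Let $1 \le j \le n-3$, and assume that $\lambda_{j+1} = 0$. The center
$E^{j-1}$ has $P_Z = k^{j-1}$, so $\lambda_j \le 0$. The center
$E^{j-1} \times \Sigma$ has $P_Z = 6k^j - 3k^{j-1}$, so $\lambda_j \ge 0$. By
descending induction, $\lambda_j = 0$ for all $j \ge 1$. Hence $\ell$ is a
multiple of the Todd genus, and it vanishes by Lemma \ref{l:todd}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fib}]
By Lemma \ref{l:cone}, the convex cone generated by the reduced classes of
rational $N$-fibrations is dense in $\Omega_n \otimes \R$, so it is the whole
space. Choose finitely many fibrations whose reduced classes already generate
this cone, and add the two fibrations of Lemma \ref{l:todd}. Choose also
finitely many classes $\red{Y,F}$, with $-F$ relatively ample, which generate
the subgroup of Lemma \ref{l:int}.

Let $R$ be sufficiently divisible. The chosen fibrations, with their forms
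multiplied by $R$, are integral $N_R$-fibrations. This rescaling acts on
$\Omega_n \otimes \R$ by a linear automorphism which preserves the Todd genus.
Moreover, the chosen classes $\red{Y,F}$ are reduced classes of integral
$N_R$-fibrations.

Let $\cM \subset \Omega_n$ be the monoid of all reduced classes of integral
$N_R$-fibrations. If $x \in \cM$, then $-x$ is a combination of elements of
$\cM$ with non-negative coefficients, which we may take rational. So
$-mx \in \cM$ for some integer $m \ge 1$, and $-x = (m-1)x - mx$ lies in $\cM$.
Thus $\cM$ is a group. It contains the kernel of the Todd genus and two
elements with coprime Todd genera, so $\cM = \Omega_n$. In particular, for every
$x \in \Omega_n$, there is an integral $N_R$-fibration $X$ with
$\red X = x - p[N_R]$, that is, with $[X] = x$.
\end{proof}

\end{document}
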